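\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\Rc}{\overline{\mathbb R^n_+}}
\newcommand{\1}{\mathbf 1}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}

\title[Type I and type II blow-ups with multiple rates]{Co-existence of type I and type II blow-ups with multiple rates at an arbitrary time for the heat equation with critical boundary condition in dimensions three to six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
\partial_tu=\Delta u\ \text{ in }\Rp\times(0,T),\qquad -\partial_{x_n}u=|u|^{\frac2{n-2}}u\ \text{ on }\partial\Rp\times(0,T)
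\]
for $3\le n\le6$. Prescribe any $T>0$ and finitely many boundary points. At each point prescribe a sign and either type I blow-up or a type II rate of the form
\[
(T-t)^{-l-1},\qquad (T-t)^{-l-1}|\ln(T-t)|^{\frac{2l+2}{2l+1}},\qquad (T-t)^{-3l-3},\qquad (T-t)^{-2\pi}
\]
for $n=3,4,5,6$ respectively, where $l\in\mathbb N$ may depend on the point. We prove that every continuous initial value vanishing at infinity can be changed in an arbitrarily small interior ball so that the solution blows up in exactly this way. Infinitely many points are possible with bounded data. For $n\ge7$ there is no type II blow-up of the form constructed here. This extends a theorem of Wei, Ye, Zeng and Zhang for $n=5$ and small $T$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the heat equation with the energy-critical boundary condition
\begin{equation}\label{eq}
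\partial_tu=\Delta u\ \text{ in }\Rp\times(0,T),\qquad \partial_\nu u=f(u):=|u|^{p-1}u\ \text{ on }\partial\Rp\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where $n\ge3$, $p=\frac n{n-2}$, $x=(\tilde x,x_n)$ and $\partial_\nu=-\partial_{x_n}$. Put $m=\frac{n-2}4$. Blow-up at time $T$ is of type I if $(T-t)^m|u|$ stays bounded, and of type II otherwise. We use the same words locally, near a blow-up point.

Each type is modelled on an explicit solution. The first is $\Phi(x_n,T-t)$ (compare \cite[Proposition A.1]{WYZZ}), where
\begin{equation}\label{Phi}
\Phi(z,h)=\frac{2\kappa}{\Gamma(m)}\int_0^\infty e^{-zk-hk^2}k^{2m-1}\,dk,\qquad \kappa=\Big(\frac{\Gamma(m+\frac12)}{\Gamma(m)}\Big)^{2m}.
\end{equation}
Indeed $\Phi_{zz}=-\Phi_h$, $\Phi(0,h)=\kappa h^{-m}$ and $-\Phi_z(0,h)=\Phi(0,h)^p$. The second is the stationary bubble
\[
U(y)=c_n|y+e_n|^{2-n},\quad c_n=(n-2)^{\frac{n-2}2},\qquad U_{\mu,\xi}(x)=\mu^{-\frac{n-2}2}U\Big(\frac{x-\xi}\mu\Big),\quad \mu>0,\ \xi\in\partial\Rp .
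\]

Problem \eqref{eq} is the boundary counterpart of the critical Fujita equation $u_t=\Delta u+|u|^{4/(n-2)}u$. For that equation, Filippas, Herrero and Vel\'azquez \cite{FHV} predicted type II rates when $3\le n\le6$. Solutions were constructed in \cite{DMWZZ} for $n=3$, in \cite{S,LSW} for $n=4$, in \cite{DMW,H5} for $n=5$ and in \cite{H6} for $n=6$. Zhang and Zhao \cite{ZZ} combined different rates for $n=5$. Miura, Takahashi and Zhou \cite{MTZ} have recently excluded type II blow-up for $n\ge7$.

Less is known for \eqref{eq}. Wei, Ye, Zeng and Zhang \cite[Theorem 1.1]{WYZZ} treated $n=5$. Given finitely many boundary points and integers $l_i\ge0$, they found for small $T$ a solution with the rate $(T-t)^{-3l_i-3}$ at the $i$th point. They remarked, without proof, that a type I rate could be added. For $n=4$, Fang, Wei and Zheng \cite{FWZ} obtained the rate $(T-t)^{-1}|\ln(T-t)|^2$ at prescribed points. We know of no earlier type II construction for \eqref{eq} with $n=3$ or $n=6$.

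By a \emph{prescribed scale} we mean a function
\begin{equation}\label{scale}
\mu_0(t)=\begin{cases}
D(T-t)^{2l+2}&\text{if }n=3\text{ or }n=5,\\
D(T-t)^{l+1}|\ln(T-t)|^{-\frac{2l+2}{2l+1}}&\text{if }n=4,\\
D(T-t)^{\pi}&\text{if }n=6,
\end{cases}
\end{equation}
with arbitrary $D>0$ and $l\in\mathbb N=\{0,1,\dots\}$. The main theorem is the following.

\begin{theorem}\label{main}
Let $3\le n\le6$ and $T>0$. Let $u_*\in C_0(\Rc)$, and let $\mathcal O\subset\Rp$ be an open ball. Let $q_i\in\partial\Rp$ be finitely many distinct points. To each of them assign a sign $\epsilon_i=\pm1$ and either the label $\mathrm I$ or a prescribed scale $\mu_{i,0}$ with parameters $D_i,l_i$.

Then there is $\varphi\in C_c^\infty(\mathcal O)$ such that the solution of \eqref{eq} with $u_0=u_*+\varphi$ exists on $[0,T)$ and is bounded outside every neighbourhood of the points $(q_i,T)$. Put $\rho_i=(|x-q_i|^2+T-t)^{1/2}$ and $\Phi_i=\Phi(x_n,T-t+|\tilde x-\tilde q_i|^4)$. As $(x,t)\to(q_i,T)$, the following holds.
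\begin{enumerate}
\item If $q_i$ has the label $\mathrm I$, then $\epsilon_iu=(1+o(1))\Phi_i$.
\item Otherwise
\[
\epsilon_iu=\Big(1+o\Big(\frac{\mu_i}{\sqrt{T-t}}\Big)\Big)U_{\mu_i,\xi_i}+
\begin{cases}O(\rho_i^{2l_i+1})&\text{if }n=3,\\ O(\rho_i^{2l_i})&\text{if }n=4,5,\\ -(1+o(1))\Phi_i&\text{if }n=6,\end{cases}
\]
where $\mu_i,\xi_i$ are $C^1$ functions of $t$ with $\mu_i/\mu_{i,0}\to1$, $|\xi_i-q_i|=o(\mu_i)$ and $|\dot\mu_i|+|\dot\xi_i|\lesssim\mu_i/(T-t)$.
\end{enumerate}
In particular, the supremum of $|u(\cdot,t)|$ near $q_i$ is asymptotic to $\kappa(T-t)^{-m}$ in the first case and to $c_n\mu_{i,0}^{-(n-2)/2}$ in the second.
\end{theorem}

\begin{theorem}\label{infinite}
Let $3\le n\le6$ and $T>0$. Let $(q_i)_{i\in\mathbb N}\subset\partial\Rp$ satisfy $\inf_{i\ne j}|q_i-q_j|>0$. Assign signs, labels and scales as above, using only finitely many different scales. Then the conclusions of Theorem \ref{main} on $u$ hold for some smooth bounded initial value.
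\end{theorem}

The range of dimensions is optimal for blow-up of this form.

\begin{prop}\label{seven}
Let $n\ge7$. Let $\mu(t)>0$ and $\xi(t)\in\partial\Rp$ be $C^1$, with $\mu=o(\sqrt{T-t})$ and $|\dot\mu|+|\dot\xi|\lesssim\mu/(T-t)$. Then no solution of \eqref{eq} satisfies
\[
u=\Big(1+o\Big(\frac{\mu}{\sqrt{T-t}}\Big)\Big)U_{\mu,\xi}+O\big((T-t)^{-m}\big)\quad\text{in }|x-\xi|\le2\sqrt{T-t},\ \text{ as }t\uparrow T.
\]
\end{prop}

\begin{remark}
For $n=5$ and $u_*=0$, Theorem \ref{main} gives the points and rates of \cite[Theorem 1.1]{WYZZ} with smooth compactly supported data. It removes the smallness of $T$, allows both signs and type I points, and prescribes the leading constants exactly. Unlike \cite{WYZZ}, it describes the solution only for $t$ near $T$, and it gives no bound for $\varphi$.
\end{remark}

\begin{remark}
For $n=6$ the bubble sits on a type I profile of the opposite sign, as in Harada's solution \cite{H6} of the Fujita equation. Our flat profile yields the pure power $(T-t)^{-2\pi}$; the number $\pi$ comes from \eqref{pi}. We do not claim that \eqref{scale} lists all possible rates, nor that every blow-up is of type I when $n\ge7$.
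\end{remark}

The proof is a version of the inner--outer gluing method of \cite{CDM,DDW}, which is also the method of \cite{WYZZ,FWZ}.

\medskip
\noindent\textbf{Main difficulties and novelties.}

$\bullet$ Gluing works on a short interval $[t_0,T)$. To reach it, we show that the nonlinear flow can be steered close to any state by changing the initial value in $\mathcal O$. This is possible because the nonlinearity sees only the boundary values. The linear step is a Runge-type theorem in the spirit of \cite{J,EGP}. Steering a solution to prepared blow-up data was done with a feedback control in \cite{LZ}.

$\bullet$ The inner linear theory of \cite{WYZZ} needs $n\ge5$. We replace it by an approximate fundamental solution with compact support, obtained from the spectral theorem in every dimension.

$\bullet$ One outer linear theory covers both the zero background and a flat type I background of the kind found in \cite{BK} for the Fujita equation. It gives the type I points and the case $n=6$ together.

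$\bullet$ For $n=3,4$ the scale obeys a nonlocal equation, as in \cite{DDW,DMWZZ,FWZ}. Since the dilation kernel is not in $L^2$, it suffices to solve this equation approximately. We do so explicitly for every $l$.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\tau=T-t$, $\sigma=-\ln\tau$, $\rho=(|x|^2+\tau)^{1/2}$, $\tau_s=T-s$, $\sigma_s=-\ln\tau_s$ and $\jy=(1+|y|^2)^{1/2}$.
\item The gluing starts at $t_0=T-\tau_0$, where $\tau_0$ is small. Constants in $\lesssim$, $\sim$, $O(\cdot)$ do not depend on $\tau_0$ or on the unknowns. In Sections \ref{sec3}--\ref{sec7}, $o(1)$ tends to zero as $\tau\to0$, uniformly in the unknowns.
\item $\eta$ is a smooth radial function with $\1_{|x|\le1}\le\eta\le\1_{|x|\le2}$.
\item $\int_\partial$ is the integral over $\partial\Rp$. A \emph{source} is a pair $H=(H_1,H_2)$ of functions on $\Rp$ and $\partial\Rp$. We put $[H,\zeta]=\int_{\Rp} H_1\zeta+\int_\partial H_2\zeta$.
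\item $\mathcal E[u]=(\Delta u-\partial_tu,\ f(u)-\partial_\nu u)$ is the error of $u$.
\end{itemize}

Section \ref{sec2} contains preliminary facts and the steering result. Section \ref{sec3} fixes the leading terms and the spaces. Sections \ref{sec4} and \ref{sec5} treat the inner and outer problems, and Section \ref{sec6} the scale for $n=3,4$. The theorems are proved in Section \ref{sec7}, and Proposition \ref{seven} in the appendix.

\section{Preliminary}\label{sec2}

\subsection{Kernels and the negative eigenvalue}
Let $V=f'(U)=n\jy^{-2}$ on $\partial\Rp$. Put $Z_j=\partial_{y_j}U$ for $1\le j<n$ and $Z_n=\frac{n-2}2U+y\cdot\nabla U$. Let $\mathcal A$ be the self-adjoint operator in $L^2(\Rp)$ of the form $\mathcal Q(\zeta)=\int|\nabla\zeta|^2-\int_\partial V\zeta^2$. We use two known facts, valid for $n\ge3$.
\begin{itemize}
\item[(S1)] The bounded solutions of $\Delta\zeta=0$, $\partial_\nu\zeta=V\zeta$ are the linear combinations of $Z_1,\dots,Z_n$ (\cite{DDS}, \cite[Lemma 4.1]{WYZZ}).
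\item[(S2)] $\mathcal A$ has exactly one negative eigenvalue $\lambda_0$. It is simple, and its normalized eigenfunction $Z_0$ is smooth and decays exponentially (\cite[Proposition D.5]{WYZZ}).
\end{itemize}
Since $V\in L^{n-1}(\partial\Rp)$, the boundary term of $\mathcal Q$ is compact on $D^{1,2}(\Rp)$. Thus $\mathcal Q$ is Fredholm there, and $\mathcal Q(\zeta)\ge0$ if $\int\zeta Z_0=0$. Elements of its kernel are bounded by local estimates, so the kernel is spanned by $Z_1,\dots,Z_n$.

For $n\ge5$ put
\[
A_n=-\frac{\int_\partial VZ_n}{\int Z_n^2}=\frac{n-2}2\,\frac{\int_\partial U^p}{\int Z_n^2}>0 .
\]
The second equality follows by differentiating $\int_\partial U_{\mu,0}^p$ in $\mu$. Let $n=6$ and $I_s=\int_{\mathbb R^5}\langle z\rangle^{-2s}dz=\pi^{5/2}\Gamma(s-\frac52)/\Gamma(s)$. Then $(I_3,I_4,I_5,I_6)=\pi^3(\frac12,\frac1{12},\frac1{32},\frac1{64})$. With $z=y+e_6$ we have $Z_6=32(2z_6-|z|^2)|z|^{-6}$. Hence
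\begin{equation}\label{pi}
\int_\partial U^{3/2}=64I_3=32\pi^3,\qquad \int Z_6^2=1024\big(I_6-\tfrac43I_5+\tfrac12I_4\big)=16\pi^3,\qquad A_6\,\kappa=4\cdot\frac\pi4=\pi .
\end{equation}

\subsection{Green's functions}
Let $G(x,t)$ be the heat kernel of $\mathbb R^n$. Let $G^+(x,y,t)$ and $e^{t\Delta}$ be the Neumann kernel and semigroup of $\Rp$. Solutions with bounded measurable sources are bounded weak solutions, or equivalently are given by the Green formula. Such solutions of \eqref{eq} are unique, and are classical for $t>0$. We use standard local parabolic estimates and the comparison principle freely; see \cite{L}.

For the condition $\partial_\nu\psi=b\psi$ with a constant $b\ge0$, the kernel is
\[
G^+(x,y,t)+2b\int_0^\infty e^{b\vs}G\big((\tilde x-\tilde y,x_n+y_n+\vs),t\big)\,d\vs\le C(b^2t)\,G(x-y,t).
\]
Suppose that $\partial_t\psi-\Delta\psi=F_1$ and $\partial_\nu\psi-\mathcal V\psi=F_2$ on $[t_1,t]$, where $0\le\mathcal V\lesssim(t-t_1)^{-1/2}$. By comparison,
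\begin{equation}\label{robin}
|\psi(x,t)|\lesssim\int G(x-y,t-t_1)|\psi(y,t_1)|\,dy+\int_{t_1}^t\big[\,|F(s)|,\ G(x-\cdot,t-s)\big]\,ds .
\end{equation}

\subsection{A flat type I profile}
Put
\[
h=\tau+|\tilde x|^4-4(n+1)\tau|\tilde x|^2+4(n^2-1)\tau^2,\qquad \Xi=h+x_n^2 .
\]
Then $h_t-\Delta h=-1$, and for small $\tau$,
\begin{equation}\label{h}
h\sim\tau+|\tilde x|^4,\qquad|\nabla h|\lesssim(|\tilde x|^2+\tau)^{3/2}\lesssim h^{3/4},\qquad \Xi\gtrsim\min(\rho^4,\rho^2).
\end{equation}
By \eqref{Phi}, $|\partial_z^i\partial_h^j\Phi|(x_n,h)\sim\Xi^{-m-j-i/2}$. The function $\Phi(x_n,h)$ satisfies the nonlinear boundary condition exactly, and
\[
(\Delta-\partial_t)\Phi(x_n,h)=\Phi_{hh}|\nabla h|^2 .
\]
Put $B_*=|\Phi_h|(x_n,h)\sim\Xi^{-m-1}$. Differentiating the identities for $\Phi$ in $h$, we get in the same way
\begin{equation}\label{B}
\partial_\nu B_*=p\kappa^{p-1}h^{-\frac12}B_*,\qquad|\nabla_{\tilde x}B_*|\lesssim\Xi^{-\frac14}B_*,\qquad|\partial_{x_n}B_*|+|(\partial_t-\Delta)B_*|\lesssim\Xi^{-\frac12}B_* .
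\end{equation}

\subsection{Adjustment of the initial value}
Here $t_0>0$ is arbitrary. Let
\[
\Sigma=\big(\partial\Rp\times(0,t_0)\big)\cup\big(\Rc\times\{t_0\}\big),\qquad Y_N=\{g:\langle\tilde x\rangle^Ng\in C_0(\Sigma)\},\quad N\ge0 .
\]
Elements of $C_0(\Sigma)$ vanish at infinity and as $t\downarrow0$.

\begin{lemma}\label{runge}
The functions $e^{t\Delta}\varphi|_\Sigma$ with $\varphi\in C_c^\infty(\mathcal O)$ are dense in $Y_N$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a measure on $\Sigma$ that annihilates these functions, with $\int\langle\tilde x\rangle^{-N}d|\mathfrak m|<\infty$. By the Hahn--Banach theorem it suffices to show that $\mathfrak m=0$. Let $\mathfrak m_1,\mathfrak m_2$ be its restrictions to the two parts of $\Sigma$.

The function $y\mapsto\int G^+(x,y,t)\,d\mathfrak m(x,t)$ vanishes in $\mathcal O$. It is real analytic in $\Rp$, because $\langle\tilde x\rangle^NG^+(x,y,t)$ is bounded on $\Sigma$, uniformly for $y$ in a small complex neighbourhood of an interior point. So it vanishes in $\Rp$.

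Let $\chi(\tilde y)$ have Fourier transform in $C_c^\infty$, and let $\chi_t$ be its heat evolution in $\mathbb R^{n-1}$. Integrating against $\chi(\tilde y)\cos(ky_n)$ gives
\begin{equation}\label{dual}
\int e^{(t_0-t)k^2}\chi_t(\tilde x)\,d\mathfrak m_1=-\int\chi_{t_0}(\tilde x)\cos(kx_n)\,d\mathfrak m_2,\qquad k\in\mathbb R .
\end{equation}
The left side is an entire function of $z=k^2$ of exponential type. It is bounded for $\operatorname{Re}z\le0$ and tends to $0$ as $z\to-\infty$. By \eqref{dual} it is also bounded for $z>0$. The Phragm\'en--Lindel\"of principle in the two right quadrants and Liouville's theorem show that it is zero.

Hence $\int t^j\chi_t\,d\mathfrak m_1=0$ for all $j\in\mathbb N$ and all such $\chi$. The series $\chi=\sum_i\frac{(-t)^i}{i!}(\Delta^i\chi)_t$ converges in the Schwartz space, uniformly in $t$. Therefore $\int t^j\chi\,d\mathfrak m_1=0$, and $\mathfrak m_1=0$. Now \eqref{dual} gives $\mathfrak m_2=0$.
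\end{proof}

\begin{prop}\label{steer}
Let $u_*\in C_0(\Rc)$, let $\mathcal K\subset C_0(\Rc)$ be compact, and let $\epsilon>0$. There is a continuous map $v\mapsto\varphi_v$ from $\mathcal K$ into a finite-dimensional subspace of $C_c^\infty(\mathcal O)$ with the following property. The solution $\hat u_v$ of \eqref{eq} with initial value $u_*+\varphi_v$ exists on $[0,t_0]$, and $\|\hat u_v(\cdot,t_0)-v\|_\infty\le\epsilon$.
\end{prop}

\begin{proof}
Put $g_v=(1-t/t_0)u_*+(t/t_0)v$. Let $z_v$ solve the heat equation with initial value $u_*$ and $\partial_\nu z_v=f(g_v)$. The map $v\mapsto(g_v-z_v)|_\Sigma\in Y_0$ is continuous. Let $\epsilon'\in(0,1)$. Lemma \ref{runge} and a finite partition of unity on $\mathcal K$ give a map $v\mapsto\varphi_v$ as stated with
\begin{equation}\label{close}
|z_v+e^{t\Delta}\varphi_v-g_v|\le\epsilon'\quad\text{on }\Sigma .
\end{equation}
The difference $e=\hat u_v-z_v-e^{t\Delta}\varphi_v$ has zero initial value and boundary flux $f(\hat u_v)-f(g_v)$. On the boundary, $|\hat u_v-g_v|\le\epsilon'+|e|$. As long as $|e|\le1$, we thus have
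\[
\|e(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}\big(\epsilon'+\|e(s)\|_\infty\big)ds .
\]
Here $C$ depends on $\sup|g_v|$ but not on $\varphi_v$. The singular Gronwall inequality gives $|e|\le C'\epsilon'$. For small $\epsilon'$ the solution therefore exists up to $t_0$, and \eqref{close} at $t=t_0$ proves the claim.
\end{proof}

\section{Leading terms and topology of the gluing scheme}\label{sec3}

Until Section \ref{global} we work near one point, placed at the origin, with the sign $+$. The label $\mathrm I$ is called Case I. A prescribed scale $\mu_0$ in dimension $n$ is called Case $n$. Fix $\delta\in(0,1]$.

In Cases 3--6 we have $\mu_0\lesssim\tau$. We put
\[
\omega=\mu_0^{3-\frac n2}\tau^{-1},\qquad R=\tau^{-\frac1{100}},\qquad\varrho=|x|+\mu_0,\qquad\beta^0_n=\mu_0^{2-\frac n2}\dot\mu_0=O(\omega),\qquad\beta_j^0=0\ \ (j<n).
\]
In Case 4 we write $\alpha=\frac1{2l+1}$, so that $\omega=D\tau^l\sigma^{-1-\alpha}$. The remaining parameters are listed below.
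\[
\begin{array}{c|c|c|c|c|c|c}
\text{Case}&\theta&\ve&\gamma&d&\ell(a)&\ell_1(a)\\\hline
3&1/2&\tau^{1/500}&4l+\frac52+\frac1{250}&2l+1&(1+a)^{1/2}&a\\
4&0&\sigma^{-1/2}&2l+\frac12&2l&\ln(2+a)&\ln(\sigma+a)\\
5&-3/4&\tau^{1/500}&2l+\frac12&2l&&1\\
6&-3/4&\tau^{1/500}&\in(\frac{19}4,5)&&&1\\
\mathrm I&&&\in(\frac{19}4,5)&&&
\end{array}
\]
Let $\gamma_0=2l$ in Case 4 and $\gamma_0=\gamma$ otherwise. Put
\[
(B,\mathcal V,\lambda)=\begin{cases}(1,\ 0,\ \gamma/2)&\text{in Cases 3, 4, 5},\\ (B_*,\ p\kappa^{p-1}h^{-1/2},\ \gamma/2-m-1)&\text{in Cases I, 6}.\end{cases}
\]
In Cases I and 6, $\gamma$ must avoid a discrete set specified in Section \ref{sec5}. Note that $B\rho^\gamma\sim\tau^\lambda$ for $|x|\lesssim\sqrt\tau$. Let $\mathcal N=\ve\omega$ in Case 4 and $\mathcal N=\tau^\lambda$ otherwise. The table gives
\begin{equation}\label{N}
\tau^\lambda\lesssim\mathcal N,\qquad \ve\omega(\sqrt\tau/\mu_0)^\theta\lesssim\mathcal N,\quad\text{the latter with $\sim$ in Cases 3 and 4}.
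\end{equation}

The \emph{background} $\Theta$ is $\Phi(x_n,h)$ in Case I and $-\Phi(x_n,h)$ in Case 6. In Case 5 it is the multiple of the caloric polynomial $e^{-\tau\Delta}|x|^{2l}$ with $A_5\Theta(0,t)=\beta_5^0$. By \eqref{pi}, in both Cases 5 and 6,
\begin{equation}\label{match}
A_n\Theta(x,t)=\beta_n^0+O\big(\omega(\tau+|x|^2/\tau)\big)\qquad\text{for }x_n=0,\ |x|\le\sqrt\tau .
\end{equation}
In Cases 3 and 4 the background is constructed in Section \ref{sec6}.

The main unknown is the source of the outer problem. Put
\[
\vartheta=\tau^{\frac14}\rho^{-\frac12},\qquad W_o=B\rho^\gamma\vartheta,\qquad W_c=\ve\omega(\varrho/\mu_0)^\theta\1_{|x|\le\sqrt\tau},
\]
and omit all terms with $W_c$ in Case I. A measurable source $F$ on $[t_0,T)$ is \emph{admissible} if it is supported in $|x|\le3\delta$ and
\begin{equation}\label{adm}
|F_1|\le W_c\varrho^{-2}+W_o\tau^{-1},\qquad|F_2|\le W_c\varrho^{-1}+W_o\tau^{-\frac12}.
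\end{equation}
Let $J=\{1,\dots,n-1\}$ in Cases 3, 4, let $J=\{1,\dots,n\}$ in Cases 5, 6, and let $J=\emptyset$ in Case I. A measurable $\beta=(\beta_j(t))_{j\in J}$ is \emph{admissible} if $|\beta_j-\beta_j^0|\le\sqrt\ve\,\omega$. It will determine the velocities of the bubble parameters.

After division by the weights, the admissible pairs $(F,\beta)$ form a product of closed balls in $L^\infty$ spaces. We give this set the weak-$*$ topology. It is then convex, compact and metrizable.

\section{Linear theory for the inner problem}\label{sec4}

The orthogonality conditions below are those of \cite[Proposition 1.2]{WYZZ}. In the first lemma, $R$ is a number.

\begin{lemma}\label{kernel}
Let $3\le n\le6$, $R\ge2$ and $L=R^8$. Let $H$ be a bounded source supported in $|y|\le2R$, with $[H,Z_j]=0$ for $1\le j\le n$. There are functions $K[H]$ and $E[H]$ of $(y,s)\in\Rc\times\mathbb R$, linear in $H$, continuous for $s\ne0$ and supported in $\{|y|\le2L,\ |s|\le2L^2\}$, such that
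\[
\partial_sK-\Delta K=H_1\delta_{s=0}+E,\qquad\partial_\nu K-VK=H_2\delta_{s=0},
\]
\[
|K|\lesssim R^4|s|^{-\frac12}\|H\|_\infty,\qquad|E|\lesssim R^4L^{-3}\jy^{-\frac n2}\|H\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|H\|_\infty=1$. By the Sobolev and trace inequalities, $H$ has norm $O(R^4)$ in the dual of $D^{1,2}$. By the Fredholm alternative there is $\zeta_0\in D^{1,2}$ with $\mathcal Q(\zeta_0,\cdot)=[H,\cdot]$ and $\|\nabla\zeta_0\|_2\lesssim R^4$. Put $\Pi\zeta=\zeta-Z_0\int\zeta Z_0$. The form $\mathcal Q$ is nonnegative on the range of $\Pi$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|[H,\Pi\zeta]|=|\mathcal Q(\Pi\zeta_0,\Pi\zeta)|\lesssim R^4\mathcal Q(\Pi\zeta)^{\frac12}.
\end{equation}
The function
\[
k(s)=\1_{s>0}\,e^{-s\mathcal A}H-e^{-\lambda_0s}[H,Z_0]Z_0
\]
solves the required equations with $E=0$. For $s>0$ we have $\int k(s)\zeta=[H,e^{-s\mathcal A}\Pi\zeta]$. Thus \eqref{CS} and the spectral theorem give $\|k(s)\|_2\lesssim R^4|s|^{-1/2}$. For $s<0$ this bound is clear, since $\lambda_0<0$. The same bound holds for $\|k(s)\|_\infty$: use the Gaussian bound for the kernel of $e^{-s\mathcal A}$ if $0<s\le2$, and \eqref{robin} on $[s-1,s]$ if $s>2$.

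Put $K=\eta(y/L)\eta(s/L^2)k$. As $\eta$ is radial, no boundary error appears. The interior error satisfies $|E|\lesssim L^{-2}(|k|+\jy|\nabla k|)$, and on its support either $|y|\ge L$ or $|s|\ge L^2$. For such a point let $a=\jy/10$. The cylinder $B(y,a)\times(s-a^2,s]$ misses the support of the source, and $aV$ is bounded in $C^1$ after rescaling this cylinder to unit size. Local estimates give
\[
|k|+a|\nabla k|\lesssim a^{-\frac n2-2}\int_{s-a^2}^s\|k(s')\|_2\,ds'\lesssim R^4L^{-1}a^{-\frac n2}.\qedhere
\]
\end{proof}

\begin{prop}\label{inner}
In Cases 3--6, let $\mu,\xi$ be locally Lipschitz on $[t_0,T)$ with
\begin{equation}\label{par}
|\mu-\mu_0|+|\xi|\lesssim\sqrt\ve\,\mu_0,\qquad|\dot\mu|+|\dot\xi|\lesssim\mu_0/\tau .
\end{equation}
Put $y=(x-\xi)/\mu$. Let $H(t)$ be a continuous family of sources as in Lemma \ref{kernel}, with $R=R(t)$ and $\|H(t)\|_\infty\lesssim\omega\ln\sigma$. Then
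\begin{equation}\label{phi}
\phi(x,t)=\int_{t_0}^TK[H(s)]\Big(\frac{x-\xi(s)}{\mu(s)},\frac{t-s}{\mu(s)^2}\Big)\frac{ds}{\mu(s)^2}
\end{equation}
is continuous and solves
\[
\partial_t\phi-\Delta\phi=\mu^{-2}H_1+\mathsf e_1,\qquad\partial_\nu\phi-f'(U_{\mu,\xi})\phi=\mu^{-1}H_2+\mathsf e_2 .
\]
The functions $\phi,\mathsf e_1,\mathsf e_2$ are supported in $|y|\lesssim R^8$, and
\[
|\phi|\lesssim\omega R^{13},\qquad|\mathsf e_1|\lesssim R^{-1}\omega\mu^{-2}\jy^{\theta-2},\qquad|\mathsf e_2|\lesssim\tau^{\frac12}\omega\mu^{-1}.
\]
\end{prop}

\begin{proof}
Only times with $|t-s|\le2R(s)^{16}\mu(s)^2=o(\tau_s)$ contribute. For them, all weights at $s$ and at $t$ are comparable, and
\[
|\mu(t)-\mu(s)|+|\xi(t)-\xi(s)|\lesssim R^{16}\mu^3/\tau\lesssim R^{16}\tau\mu .
\]
The singularity $|t-s|^{-1/2}$ is integrable. So $\phi$ is continuous and $|\phi|\lesssim\omega R^{12}\ln\sigma$.

The error $\mathsf e_1$ is \eqref{phi} with $\mu(s)^{-2}E$ in place of $K$. Hence $|\mathsf e_1|\lesssim\mu^{-2}\omega R^{-4}\jy^{-n/2}\ln\sigma$. Since $2-\frac n2-\theta\le\frac14$, we have $\jy^{-n/2}\lesssim R^2\jy^{\theta-2}$ on the support.

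The error $\mathsf e_2$ is \eqref{phi} with the extra factor $f'(U_{\mu(s),\xi(s)})-f'(U_{\mu(t),\xi(t)})=O(\mu^{-1}R^{16}\tau)$. Its bound follows from $R^{29}\tau\le\tau^{1/2}$.
\end{proof}

\section{A priori estimate of the outer problem}\label{sec5}

\begin{prop}\label{outer}
For every admissible $F$ there is a solution $\psi=\psi[F]$ of
\[
\partial_t\psi-\Delta\psi=F_1,\qquad\partial_\nu\psi-\mathcal V\psi=F_2\qquad\text{on }[t_0,T),
\]
whose initial value is smooth and supported in $|x|\lesssim\sqrt{\tau_0}$, such that
\begin{equation}\label{psi1}
|\psi|\lesssim B\rho^{\gamma_0}+W_c\qquad\text{for }|x|\le10 .
\end{equation}
In Cases 3 and 4, for $|x|\le\sqrt\tau$, $s\ge t_0$ and $0\le t-s\le\tau$, we also have
\begin{equation}\label{psi2}
|\psi(x,t)|\lesssim\ve\omega\,\ell\Big(\frac{\sqrt\tau}{\mu_0}\Big),\qquad|\psi(x,t)-\psi(0,s)|\lesssim\ve\omega\,\ell\Big(\frac{|x|+\sqrt{t-s}}{\mu_0}\Big).
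\end{equation}
The map $F\mapsto\psi$ is continuous into $C_{\rm loc}(\Rc\times[t_0,T))$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the initial value.}
Write $\psi(x,t)=\Psi(z,\sigma)$ with $z=x/\sqrt\tau$. Let $L^2_g$, $H^1_g$ be the spaces on $\Rp$ with the weight $g=e^{-|z|^2/4}$. The embedding $H_g^1\subset L^2_g$ is compact. So is the trace, because $\int_\partial\zeta^2g\lesssim\|\zeta\|_{L_g^2}\|\zeta\|_{H^1_g}$. Let $b_*=p\kappa^{p-1}$ in Cases I, 6 and $b_*=0$ otherwise. The equation becomes
\[
\frac d{d\sigma}\int\Psi\zeta g+\mathfrak a(\Psi,\zeta)=[\mathcal F,\zeta g]+\int_\partial(\sqrt\tau\,\mathcal V-b_*)\Psi\zeta g,\qquad\mathfrak a(\Psi,\zeta)=\int\nabla\Psi\cdot\nabla\zeta\,g-b_*\int_\partial\Psi\zeta g,
\]
where $\mathcal F=(\tau F_1,\sqrt\tau F_2)$. By \eqref{N} and \eqref{adm},
\[
|\mathcal F_1|\lesssim\mathcal N\big(|z|^{\theta-2}\1_{|z|\le1}+\langle z\rangle^\gamma\big),\qquad|\mathcal F_2|\lesssim\mathcal N\big(|z|^{\theta-1}\1_{|z|\le1}+\langle z\rangle^\gamma\big).
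\]
Since $2(1-\theta)<n$, the Sobolev and trace inequalities show that $\mathcal F$ has norm $O(\mathcal N)$ in $(H^1_g)'$.

The form $\mathfrak a$ has an orthonormal basis of eigenfunctions $\zeta_i$, with eigenvalues $\lambda_i\to\infty$. If $b_*=0$, these lie in $\frac12\mathbb N$, so $\lambda$ is not an eigenvalue. In Cases I and 6 we choose $\gamma$ so that this holds too. For the finitely many $i$ with $\lambda_i<\lambda$, take $\tilde\zeta_i\in C_c^\infty(\Rp)$ biorthogonal to these $\zeta_i$. This device comes from \cite[Corollary 2.5]{WYZZ}.

First omit the term with $\sqrt\tau\,\mathcal V-b_*$. For $\lambda_i<\lambda$ put
\[
\Psi_i(\sigma)=-\int_\sigma^\infty e^{\lambda_i(s-\sigma)}[\mathcal F(s),\zeta_ig]\,ds,
\]
and start from $\sum\Psi_i(\sigma_0)\tilde\zeta_i$ at $\sigma_0=-\ln\tau_0$. Then the $\Psi_i$ are the low Fourier coefficients of $\Psi$. They are $O(\mathcal N)$, except that for $\lambda_i=l$ in Case 4 they are $O(\sigma\mathcal N)$. The remaining part $\Psi^\perp$ satisfies, for some $\lambda'>\lambda$ and $c>0$,
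\[
\frac d{d\sigma}\|\Psi^\perp\|_{L^2_g}^2+2\lambda'\|\Psi^\perp\|_{L^2_g}^2+c\|\Psi^\perp\|_{H^1_g}^2\lesssim\|\mathcal F\|^2_{(H^1_g)'} .
\]
Integration gives
\begin{equation}\label{L2}
\|\Psi(\sigma)\|_{L^2_g}+\|\Psi\|_{L^2(\sigma,\sigma+1;H^1_g)}\lesssim\mathcal N_1,
\end{equation}
where $\mathcal N_1=\sigma\mathcal N$ in Case 4 and $\mathcal N_1=\mathcal N$ otherwise. This argument uses only the bound $\|\mathcal F\|_{L^2(\sigma,\sigma+1;(H^1_g)')}\lesssim\mathcal N$.

The omitted term occurs only in Cases I and 6. There $\sqrt\tau\,\mathcal V-b_*$ is bounded and tends to zero locally uniformly in $z$ as $\sigma\to\infty$. By compactness of the trace, this term has norm $o(1)$ as a map $H^1_g\to(H^1_g)'$. A Neumann series therefore solves the full equation with the bound \eqref{L2}.

The same argument shows that $\Psi$ is the only solution that satisfies \eqref{L2} and starts in the span of the $\tilde\zeta_i$. The sources are uniformly bounded on each interval $[t_0,T']$ with $T'<T$, so $\psi$ is uniformly bounded and H\"older continuous there. Compactness and uniqueness give the continuity of $F\mapsto\psi$.

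\emph{Step 2: the region $|x|\le K_0\sqrt\tau$, for any fixed $K_0$.}
Use \eqref{robin} with $t_1=\max(t_0,t-2\tau)$. The first term is $O(\mathcal N_1)$. This follows from \eqref{L2} and the Cauchy--Schwarz inequality if $t_1>t_0$, and from the form of the initial value if $t_1=t_0$. The parts of \eqref{adm} with $W_o$ contribute $O(\tau^\lambda)$. Since $\int_0^\infty G(x,s)ds\sim|x|^{2-n}$, the parts with $W_c$ contribute at most a constant times
\begin{equation}\label{newton}
\ve\omega\mu_0^{-\theta}\Big(\int_{|y|\le a}\frac{(|y|+\mu_0)^{\theta-2}}{|x-y|^{n-2}}\,dy+\int_{y_n=0,\,|y|\le a}\frac{(|y|+\mu_0)^{\theta-1}}{|x-y|^{n-2}}\,d\tilde y\Big),\qquad a=2\sqrt\tau .
\end{equation}
For any $a\ge\mu_0$, this expression is $O(\ve\omega(\varrho/\mu_0)^\theta)$ in Cases 5, 6 and $O(\ve\omega\,\ell(a/\mu_0))$ in Cases 3, 4. By \eqref{N} we get $|\psi|\lesssim\mathcal N_1+W_c$. This proves \eqref{psi1} in the present region. In Cases 3, 4 we have $\mathcal N_1\sim\ve\omega\,\ell(\sqrt\tau/\mu_0)$, which gives the first bound in \eqref{psi2}.

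For the second bound, use the Green formula from the time $t_1$, and put $a=|x|+\sqrt{t-s}+\mu_0$. The initial term and the sources in $|y|\ge4\sqrt\tau$ give a function that is smooth at the scale $\sqrt\tau$. Its oscillation is $O(\mathcal N_1a/\sqrt\tau)=O(\ve\omega\,\ell(a/\mu_0))$. In $|y|\le4\sqrt\tau$, \eqref{N} bounds the sources by the densities in \eqref{newton}. Source points $(y,t')$ with $|y|+\sqrt{t-t'}\le4a$ thus contribute $O(\ve\omega\,\ell(a/\mu_0))$. At the other points, the two kernels differ by $O(a(|y|+\sqrt{t-t'})^{-n-1})$. The integral of this in $t'$ is $O(a(a+|y|)^{1-n})$. Integration in $y$ then gives $O(\ve\omega(a/\mu_0)^\theta)$. This proves \eqref{psi2}.

\emph{Step 3: the region $|x|\ge K_0\sqrt\tau$.}
For $k\in\{\gamma,\gamma_0\}$ put
\[
\bar\psi_k=B\rho^k\big(1-\vartheta+c\,\vartheta e^{-x_n/\sqrt\tau}\big).
\]
Here $\vartheta\le K_0^{-1/2}$, so $\bar\psi_k\sim B\rho^k$. By \eqref{B}, $(\partial_\nu-\mathcal V)\bar\psi_k=cB\rho^k\vartheta\tau^{-1/2}$.

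In $(\partial_t-\Delta)\bar\psi_k$, differentiating the factor $\tau^{1/4}$ of the term $-\vartheta$ gives $\frac14B\rho^k\vartheta/\tau$. The other terms in which a derivative falls on $\tau^{1/4}$ or on the exponential are $O(cB\rho^k\vartheta/\tau)$. By \eqref{h}, \eqref{B} and $|\partial_{x_n}B\,\partial_{x_n}\rho|\lesssim B/\rho$, all remaining terms are
\[
O\big(B\rho^k(\rho^{-2}+\rho^{-1})\big)=O\big(K_0^{-1/2}B\rho^k\vartheta/\tau\big).
\]
Fix $c$ small and then $K_0$ large, so that also $\psi(\cdot,t_0)=0$ in this region. By Step 2, a large multiple of $\bar\psi_\gamma+\bar\psi_{\gamma_0}$ exceeds $|\psi|$ on $|x|=K_0\sqrt\tau$. It is a supersolution for $\pm\psi$, and comparison gives \eqref{psi1}.
\end{proof}

\section{The scaling parameter in dimensions three and four}\label{sec6}

The bubble $U_{\mu,\xi}$ is the Newtonian potential of a charge at the exterior point $\xi-\mu e_n$. We replace it by a radial caloric function with the same singularity. The regular part of that function has to cancel $\psi$ near the bubble.

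\begin{prop}\label{reduced}
In Cases 3 and 4, let $F$ be admissible and $P(t)=\psi[F](0,t)$. There are $\mu\in C^1([t_0,T))$ and $w(r,t)$ such that $c_n\mu^{(n-2)/2}r^{2-n}+w$ solves the radial heat equation of $\mathbb R^n$ for $r>0$. They satisfy $|\mu-\mu_0|\lesssim\sqrt\ve\,\mu_0$, $|\dot\mu|\lesssim\mu_0/\tau$ and
\begin{align}
|w+P|+r|w_r|&\lesssim\omega\,\ell_1(r/\mu_0)&&\text{for }\mu_0/2\le r\le2\sqrt\tau,\label{near}\\
|w|+r|w_r|&\lesssim r^d&&\text{for }\sqrt\tau/2\le r\le10 .\label{far}
\end{align}
The functions $\mu,\dot\mu,w,w_r$ depend continuously on $F$, for locally uniform convergence.
\end{prop}

\begin{proof}
We extend any function $g$ on $[t_0,T)$ to $t<t_0$ by $g(t_0)\eta((t-t_0)/\tau_0)$. Call the extended function \emph{regular} if, for $t\ge t_0-2\tau_0$,
\[
|g(t)|\lesssim\ve\omega\,\ell(\sqrt\tau/\mu_0),\qquad|g(t)-g(t-\vs)|\lesssim\ve\omega\,\ell(\sqrt\vs/\mu_0)\quad(0<\vs\le\tau).
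\]
If $g$ and $\tau\dot g$ satisfy the first bound, then $g$ is regular. By \eqref{psi2}, $P$ is regular.

\emph{Step 1: a family of caloric functions.}
Let $k(r,\vs)=\vs^{(n-4)/2}e^{-r^2/4\vs}$. Then $r^{2-n}k$ solves the radial heat equation, and
\[
k(r,t-s)=\tau_s^{\frac{n-4}2}\Lambda\Big(\frac{r^2}{\tau_s},\frac\tau{\tau_s}\Big),\qquad\Lambda(a_1,a_2)=(1-a_2)^{\frac{n-4}2}e^{-\frac{a_1}{4(1-a_2)}} .
\]
Let $\Lambda_M$ be the Taylor polynomial of $\Lambda$ at the origin of degree $M$, where $M=2l+1$ in Case 3 and $M=l+1$ in Case 4. Let $b$ be continuous and zero for $t\le t_0-2\tau_0$. Assume that $|b|\lesssim\tau^\lambda$ in Case 3 and $|b|\lesssim\omega$ in Case 4. Put
\begin{equation}\label{Ab}
S[b](r,t)=\int_{-\infty}^T\Big\{k(r,t-s)\1_{s<t}-\tau_s^{\frac{n-4}2}\Lambda_M\Big(\frac{r^2}{\tau_s},\frac\tau{\tau_s}\Big)\Big\}b(s)\,ds .
\end{equation}
The integral converges, since $M<\lambda+\frac12<M+1$ in Case 3 and $\int^\infty\sigma^{-1-\alpha}d\sigma<\infty$ in Case 4. Each homogeneous Taylor term solves the same equation as $k$. Hence $r^{2-n}S[b]$ is caloric for $r>0$.

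Let $\sqrt\tau/2\le r\le10$. The brace in \eqref{Ab}, and $r\partial_r$ of it, are $O(\tau_s^{(n-4)/2}(r^2/\tau_s)^{M+1})$ if $\tau_s\ge8r^2$. Otherwise they are $O(\tau_s^{(n-4)/2}(r^2/\tau_s)^M)$. Therefore $|S[b]|+r|\partial_rS[b]|\lesssim r^{2l+2}$. This will give \eqref{far} in both cases.

\emph{Step 2: Case 3.}
Let $\bar P(t)$ be the mean of $P$ over $[t-\mu_0^2,t]$, and let $b=\bar P/\sqrt\pi$. Regularity of $P$ gives $|b|\lesssim\tau^\lambda$ and $|\bar P-P|+\mu_0^2|\bar P'|\lesssim\ve\omega$. Thus
\[
|b(t-\vs)-b(t)|\lesssim\ve\omega\min\big(\vs/\mu_0^2,\,(\vs/\mu_0^2)^{1/4}\big),\qquad0<\vs\le\tau .
\]
Let $0\le r\le2\sqrt\tau$. Split \eqref{Ab} at $s=t-\tau$, and keep this point fixed when differentiating. The Taylor remainder before it and the Taylor terms after it have $t$-derivative $O(\tau^{\lambda-1/2})$. Hence
\[
\partial_tS[b]=k(r,\tau)b(t)+\int_0^\tau\partial_\vs k(r,\vs)\big(b(t-\vs)-b(t)\big)d\vs+O(\tau^{\lambda-\frac12})=O(\ve\omega/\mu_0).
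\]
We used $|\partial_\vs k|\lesssim\vs^{-3/2}$ and \eqref{N}. The same splitting gives $S[b](0,t)=O(\tau^{\lambda+1/2})=O(\ve\mu_0^{1/2})$. Moreover $\partial_rS[b](0^+,t)=-\sqrt\pi\,b=-\bar P$.

Let $S_0$ be the multiple of the even polynomial $e^{-\tau\partial_r^2}r^{2l+2}$ with $S_0(0,t)=\mu_0^{1/2}$. Put
\[
S=S_0+S[b],\qquad\mu=S(0,t)^2,\qquad w=\big(S(r,t)-S(0,t)\big)/r .
\]
Since $\omega/\mu_0=\mu_0^{1/2}/\tau$, the bounds for $\mu$ follow. Also $|S_{rr}|=|S_t|\lesssim\omega/\mu_0$, so Taylor's formula in $r$ gives \eqref{near}.

\emph{Step 3: reduction in Case 4.}
Put
\[
\mu=S[b](0,t)=-\int_t^Tb\,ds,\qquad w=2r^{-2}\big(S[b](r,t)-\mu\big),
\]
and define
\[
\mathcal Lb=\mathcal L_1b-\mathcal L_2b,\qquad\mathcal L_1b=\int_{\mu_0^2}^\tau b(t-\vs)\frac{d\vs}\vs,\qquad\mathcal L_2b=\tau^l\int_t^T\frac{b(s)}{\tau_s^{l+1}}\,ds .
\]
We claim that, for $\mu_0/2\le r\le2\sqrt\tau$,
\begin{equation}\label{wL}
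|w+\tfrac12\mathcal Lb|+r|w_r|\lesssim\omega\ln(2+r/\mu_0).
\end{equation}
Split the integral at $s=t-\tau$ again. The Taylor remainder and the Taylor terms of degree less than $M$ contribute $O(\omega)$ to $w$ and to $rw_r$. The terms of degree $M$ contribute $\frac12\mathcal L_2b$ to $w$, up to $O(\omega+\omega\sigma r^2/\tau)$ in both $w$ and $rw_r$. Here $\sigma r^2/\tau\lesssim\ln(2+r/\mu_0)$. The rest of $w$ is $-2\int_0^\tau r^{-2}(1-e^{-r^2/4\vs})b(t-\vs)\,d\vs$. Now
\[
r^{-2}\big(1-e^{-r^2/4\vs}\big)=\frac{\1_{\vs>r^2}}{4\vs}+O\big(\min(r^{-2},r^2\vs^{-2})\big),
\]
and $r\partial_r$ of the left side is bounded by the same error. This proves \eqref{wL}.

Let $b_0$ be the extension of $\dot\mu_0=-D(l+1)\tau^l\sigma^{-1-\alpha}(1+O(1/\sigma))$. We have
\begin{equation}\label{log}
\ln(\tau/\mu_0^2)=\sigma/\alpha+O(\ln\sigma).
\end{equation}
So both $\mathcal L_1b_0$ and $\mathcal L_2b_0$ equal $\sigma b_0/\alpha+O(\omega\ln\sigma)$, and $\mathcal Lb_0=O(\omega\ln\sigma)$. We take $b=b_0+b_1$. It remains to find $b_1$ with
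\begin{equation}\label{b1}
|b_1|+|\mathcal Lb_1-2P|\lesssim\ve\omega\ln\sigma .
\end{equation}

\emph{Step 4: solution of \eqref{b1}.}
Regard $\tilde P=2P/\tau^l=O(\sigma^{-\alpha-1/2})$ as a function of $\sigma$. On $[t_0,T)$ put
\[
Q=2P+\alpha\tau^l\sigma^{-\alpha}\int_\sigma^\infty s^{\alpha-1}\tilde P(s)\,ds .
\]
The extension of $Q$ is regular. Differentiation in $\sigma$ shows that
\begin{equation}\label{Q}
Q-\mathcal L_2(\alpha Q/\sigma)=2P\quad\text{on }[t_0,T).
\end{equation}

The kernel $\mathsf k(\vs)=(1-e^{-\vs})/\vs$ has Laplace transform $\ln(1+1/z)$. Let $\mathsf r$ have the transform $1-(1+\ln(1+1/z))^{-1}$, so that $(1+\mathsf k*)(1-\mathsf r*)=1$. This transform has the cut $[-1,0]$ and a simple pole at $-z_0$, where $z_0=e/(e-1)$. Laplace inversion gives
\[
\mathsf r(\vs)=z_0(z_0-1)e^{-z_0\vs}+\int_0^1\frac{e^{-z\vs}\,dz}{(1+\ln(1/z-1))^2+\pi^2}.
\]
Consequently, for $a\ge2$,
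\begin{equation}\label{r}
\int_0^\infty\mathsf r=1,\qquad0<\mathsf r(\vs)\lesssim\frac1{(1+\vs)\ln^2(2+\vs)},\qquad\int_a^\infty\mathsf r=\frac1{\ln a}+O\Big(\frac1{\ln^2a}\Big).
\end{equation}

Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. Take a smooth $\tilde\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Let $Q_j=\chi(\sigma-j)Q$, and consider only the large $j$ for which $Q_j$ can be nonzero. Let $a_j$ be the value of $\mu_0^2$ at $\sigma=j$. Put $\mathsf r_j=a_j^{-1}\mathsf r(\cdot/a_j)$, and define $\mathsf k_j$ likewise. With convolution in $t$ over the past, define
\[
g_j=\tilde\chi(\sigma-j)\,(Q_j-\mathsf r_j*Q_j),\qquad b_1=\sum_jg_j .
\]
The function $g_j$ is supported in $j-1\le\sigma\le j+3$. There $|Q_j(t)-Q_j(t-\vs)|\lesssim\ve\omega\min(\ln(2+\vs/a_j),j)$ for all $\vs>0$. By \eqref{r},
\begin{equation}\label{gj}
|g_j|\lesssim\ve\omega\ln j,\qquad\text{and}\qquad|g_j|\lesssim\ve\omega/j\quad\text{if }\sigma\ge j+\tfrac32 .
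\end{equation}
This gives the bound for $b_1$.

We next compute $\mathcal L_1b_1$. If $j-1\le\sigma\le j+2$, then $g_j+\mathsf k_j*g_j=Q_j$ and $\mathsf k_j*g_j=\mathcal L_1g_j+O(\sup|g_j|)$. If $j+2\le\sigma\le j+4$, then $Q_j=0$, and \eqref{gj} gives $\mathcal L_1g_j=O(\ve\omega\ln j)$. For all other $\sigma$, both $Q_j$ and $\mathcal L_1g_j$ vanish. Hence
\begin{equation}\label{L1}
\mathcal L_1b_1=Q+O(\ve\omega\ln\sigma).
\end{equation}

For $\mathcal L_2b_1$, put $\zeta_j(s)=\tilde\chi(\sigma_s-j)\tau_s^{-l-1}$, and $\zeta_j(s)=0$ for $s\ge T$. By Fubini's theorem,
\[
\int\frac{g_j(s)}{\tau_s^{l+1}}\,ds=\int Q_j(s)\int_0^\infty\mathsf r_j(\vs)\big(\zeta_j(s)-\zeta_j(s+\vs)\big)d\vs\,ds=\int\frac{Q_j(s)}{\tau_s^{l+1}}\Big(\frac\alpha{\sigma_s}+O\Big(\frac{\ln j}{j^2}\Big)\Big)ds .
\]
In the last step, the range $\vs>\tau_s$ gives the main term by \eqref{log} and \eqref{r}. The range $\vs<\tau_s$ gives $O(j^{-2}\tau_s^{-l-1})$, because $|\zeta_j'|\lesssim\tau_s^{-l-2}$ there. Sum over $j\ge\sigma+1$, and use \eqref{gj} for the boundedly many other indices that enter. We obtain
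\[
\mathcal L_2b_1=\mathcal L_2(\alpha Q/\sigma)+O(\ve\omega\ln\sigma).
\]
Together with \eqref{Q} and \eqref{L1}, this proves \eqref{b1}.

In both cases all objects are given by explicit integrals of $P$ with uniform majorants. Their continuity in $F$ follows by dominated convergence.
\end{proof}

\section{Completion of the proofs of Theorems \ref{main} and \ref{infinite}}\label{sec7}

\subsection{The approximate solution near one point}
Let $(F,\beta)$ be admissible and $\psi=\psi[F]$. In Case I put
\[
u=\Theta+\psi,\qquad F'=\mathcal E[u]+F=\big(\Phi_{hh}|\nabla h|^2,\ f(\Theta+\psi)-f(\Theta)-f'(\Theta)\psi\big).
\]

In Cases 3 and 4, take $\mu$ and $w$ from Proposition \ref{reduced}, and write $\beta_n=\mu^{2-n/2}\dot\mu$. In Cases 5 and 6 the same relation holds if we define, respectively,
\[
\sqrt\mu=-\frac12\int_t^T\beta_5\,ds,\qquad\mu=\mu_0\exp\Big(-\int_t^T(\beta_6-\beta_6^0)\,ds\Big).
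\]
In Cases 3--6 let $\xi\in\partial\Rp$ have the coordinates $-\int_t^T\mu^{n/2-2}\beta_j\,ds$, $j<n$. Then \eqref{par} holds. Write
\[
\bar U=U_{\mu,\xi},\qquad y=\frac{x-\xi}\mu,\qquad r=|x-\xi+\mu e_n|\sim\mu\jy\sim\varrho .
\]
In Cases 3 and 4 put $\Theta=w(r,t)$ and $\iota=1$. In Cases 5 and 6 put $\iota=0$. Let $v=\Theta+\psi$. The main part of the error, in the variable $y$, is
\[
\mathcal M_1=\sum_{j\in J}\beta_jZ_j-\iota\beta_n\partial_{y_n}U,\qquad\mathcal M_2=Vv-\iota\mu\,\partial_\nu\Theta ,
\]
where $\partial_\nu\Theta$ is taken in the variable $x$. With $\eta_R=\eta(y/R)$, put
\[
d_j=\frac{[\eta_R\mathcal M,Z_j]}{\int\eta_RZ_j^2},\qquad H=\eta_R\mathcal M-\Big(\sum_{j=1}^nd_j\eta_RZ_j,\ 0\Big),\qquad\beta_j'=\beta_j-d_j\quad(j\in J).
\]
By parity, $[H,Z_j]=0$ for $1\le j\le n$, and
\begin{equation}\label{beta}
\beta_j'=-\int_\partial\eta_RVvZ_j\Big/\int\eta_RZ_j^2\qquad(j\in J).
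\end{equation}
The terms $\beta_jZ_j$, $j\in J$, cancel in $H$. So $H$ is continuous in time.

For $|x|\le\sqrt\tau$, Propositions \ref{outer} and \ref{reduced} give $|v|\lesssim\omega\ell_1(\jy)$. In Cases 3, 4 we have $|\partial_\nu\Theta|=\mu|w_r|/r$. In all cases $\ell_1(\jy)\lesssim\jy^{\theta+3/4}\ln\sigma$. Therefore
\begin{equation}\label{M}
|\mathcal M_1|\lesssim\omega\jy^{\theta-\frac94}\ln\sigma,\qquad|\mathcal M_2|+V|v|\lesssim\omega\jy^{\theta-\frac54}\ln\sigma\qquad\text{for }|x|\le\sqrt\tau .
\end{equation}
It follows that $|d_j|\lesssim\omega\ln\sigma$ for $j\in J$. Since $\int\eta_RZ_n^2\sim R$ for $n=3$ and $\int\eta_RZ_n^2\sim\sigma$ for $n=4$, we also get
\begin{equation}\label{dn}
|d_3|\lesssim\omega R^{-\frac34}\ln\sigma\quad\text{in Case 3},\qquad|d_4|\lesssim\omega\sigma^{-1}\ln\sigma\quad\text{in Case 4}.
\end{equation}
Thus Proposition \ref{inner} applies to $H$ and yields $\phi$. We put
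\[
u=\bar U+v+\phi .
\]
A direct computation gives
\begin{equation}\label{identity}
\mathcal E[u]+F=F'+\mathcal D,\qquad\mathcal D=\Big(\mu^{-2}\sum_{j\in J}d_j\eta_RZ_j,\ 0\Big),
\end{equation}
where
\[
F_1'=\mu^{-2}\big((1-\eta_R)\mathcal M_1+\iota d_n\eta_RZ_n\big)+\mathcal R_1-\mathsf e_1,\qquad F_2'=\mu^{-1}(1-\eta_R)\mathcal M_2+\mathcal R_2-\mathsf e_2 .
\]
Here $\mathcal R_1$ equals $(\dot\xi-\dot\mu e_n)\cdot\nabla\Theta$ in Cases 3 and 4, zero in Case 5, and $-\Phi_{hh}|\nabla h|^2$ in Case 6. Also
\[
\mathcal R_2=f(u)-f(\bar U)-f'(\bar U)(v+\phi)-\1_{n=6}\big(f(\Theta)+f'(\Theta)\psi\big).
\]

\begin{lemma}\label{small}
For small $\tau_0$, $\beta'$ is admissible, and $2F'$ satisfies \eqref{adm} in $|x|\le\delta$.
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if it is $o(1)$ times the corresponding right side of \eqref{adm}.

\emph{Step 1: the parameters.}
In Cases 3 and 4, $\Theta$ is even in $\tilde y$. So we may replace $v$ in \eqref{beta} by $\psi-P$, and \eqref{psi2} gives $\beta_j'=O(\ve\omega)$. In Cases 5 and 6, \eqref{match} and \eqref{psi1} give $A_nv=\beta_n^0+O(\ve\omega)$ on the boundary for $|y|\le2R$. The cut-off changes the integrals defining $A_n$ by $O(R^{-1})$. Hence $\beta_j'=\beta_j^0+O(\ve\omega)$ in all cases, and $\beta'$ is admissible.

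\emph{Step 2: the type I background, in Cases I and 6.}
By \eqref{h}, $h\gtrsim\tau^a(|\tilde x|^2+\tau)^{2(1-a)}$ for $0\le a\le1$. Taking $a=\frac58$ and using $\gamma<5$, we get
\[
\Phi_{hh}|\nabla h|^2\lesssim B\rho^{\frac92}\tau^{-\frac58}\lesssim\tau^{\frac18}W_o\tau^{-1}.
\]
On the boundary, \eqref{psi1} gives $|\psi|\lesssim|\Theta|$. Taking $a=\frac18$ and using $\gamma>\frac{19}4$, we get
\[
|f(\Theta+\psi)-f(\Theta)-f'(\Theta)\psi|\lesssim|\Theta|^{p-2}\psi^2\lesssim B\rho^{2\gamma}h^{-\frac32}+\ve W_c\tau^{-\frac12}\lesssim\tau^{\frac1{16}}W_o\tau^{-\frac12}+\ve W_c\varrho^{-1}.
\]
Both expressions are negligible. This settles Case I.

\emph{Step 3: linear terms in $|x|\le\sqrt\tau$.}
Here $W_c\varrho^{-i}\sim\ve\omega\mu^{-i}\jy^{\theta-i}$ for $i=1,2$. Since $R^{-1/4}\ln\sigma=o(\ve)$, the terms with $(1-\eta_R)\mathcal M$ are negligible by \eqref{M}. The term with $\iota d_n$ is negligible by \eqref{dn}, and $\mathsf e_1$ by Proposition \ref{inner}. In Cases 3 and 4, \eqref{near} gives
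\[
|\mathcal R_1|\lesssim\frac{\mu\,\omega\,\ell_1(\jy)}{\tau r}\lesssim\Big(\frac\mu{\sqrt\tau}\Big)^{\frac14}\frac{\ln\sigma}\ve\,W_c\varrho^{-2},
\]
which is negligible. For $|y|\lesssim R^8$ we have $W_c\varrho^{-1}\gtrsim R^{-15}\omega\mu^{-1}$. So every boundary term of size $\tau^{1/2}\omega\mu^{-1}$ is negligible there. This covers $\mathsf e_2$.

\emph{Step 4: the term $\mathcal R_2$ for $|y|\lesssim R^8$.}
In this region $|v|+|\phi|\lesssim\omega R^{13}$. Since $\omega\mu^{(n-2)/2}\sim\mu^2/\tau$,
\begin{equation}\label{rel}
(|v|+|\phi|)/\bar U\lesssim R^{45}\mu^2/\tau=o(\mu/\sqrt\tau).
\end{equation}
Taylor's formula gives
\[
|\mathcal R_2|\lesssim\bar U^{p-2}\omega^2R^{26}+\1_{n=6}\tau^{-\frac32}\lesssim\big(R^{42}\mu^2/\tau+\mu/\sqrt\tau\big)\omega\mu^{-1}\lesssim\tau^{\frac12}\omega\mu^{-1},
\]
which is negligible.

\emph{Step 5: the remaining terms.}
Outside the region of Step 4, $\phi=0$. In Cases 3--5 we have $|\mathcal R_2|\lesssim\bar U^{p-1}|v|+|v|^p$. In Case 6 we have $|f(\bar U+v)-f(\bar U)-f(v)|\lesssim\bar U^{p-1}|v|$, because $p\le2$. There $\mathcal R_2$ is $O(\bar U^{p-1}|v|)$ plus the term treated in Step 2. By \eqref{M}, $\bar U^{p-1}|v|$ is negligible for $|y|\ge R$, $|x|\le\sqrt\tau$.

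In Cases 3--5, \eqref{psi1}, \eqref{near} and \eqref{far} give $|v|\lesssim\rho^d$ for $|x|\le\delta$. For $|x|\ge\sqrt\tau$ we also have $\bar U\lesssim\rho^d$. In that region $|F_1'|\lesssim\mu\tau^{-1}\rho^{d-1}$ and $|\partial_\nu\Theta|\lesssim\mu\rho^{d-2}$ in Cases 3 and 4, while $|F_1'|\lesssim\bar U/\tau\lesssim\rho^{6l+1}$ in Case 5. So all terms not yet treated are $O(\rho^{pd-1})$ in the interior and $O(\rho^{pd})$ on the boundary. Since $pd\ge\gamma-\frac34$, they are $O(\tau^{1/8}W_o\tau^{-1})$ and $O(\tau^{1/8}W_o\tau^{-1/2})$ respectively.

In Case 6, for $|x|\ge\sqrt\tau$, the terms not yet treated are $O(\bar U/\tau)$ and $O(\bar U^{1/2}/\tau)$. Both are $O(\tau^{\pi-2})$. On the other hand $B\gtrsim\rho^{-4}$, so $W_o\tau^{-1/2}\gtrsim1$. These terms are negligible as well.
\end{proof}

We also need continuity. Let $(F^k,\beta^k)\to(F,\beta)$ in the weak-$*$ topology. By Propositions \ref{outer} and \ref{reduced}, the functions $\psi,\mu,\xi,\Theta,\nabla\Theta,H,\beta'$ converge locally uniformly. So does $\beta_n$ in Cases 3, 4. By \eqref{phi} and the bounds of Lemma \ref{kernel}, the same holds for $\phi,\mathsf e_1,\mathsf e_2$, and hence for $u$. The $\beta_j$ with $j\in J$ enter $F'$ linearly, with coefficients that converge locally uniformly. Hence $F'$ converges weakly on compact sets.

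\subsection{Proof of Theorem \ref{main}}\label{global}
Choose $\delta\le1$ so that the balls $B(q_i,8\delta)$ are disjoint. Let $\mathcal X$ be the set of all $X=(F^{\rm out},(F^i,\beta^i)_i)$ with the following properties. Each $(F^i,\beta^i)$ is admissible for the case assigned to $q_i$. The source $F^{\rm out}$ vanishes in $\bigcup_iB(q_i,3\delta)$ and satisfies $|F_1^{\rm out}|\le\tau^{-3/4}$ and $|F_2^{\rm out}|\le\tau^{-1/4}$. With the weak-$*$ topology, $\mathcal X$ is convex, compact and metrizable.

Let $u_i$ be the function constructed above from $(F^i,\beta^i)$. Let $\psi_{\rm out}$ solve the Neumann problem with source $F^{\rm out}$ and zero value at $t_0$, so that $|\psi_{\rm out}|\lesssim\tau_0^{1/4}$. Put
\[
u_X=\sum_i\epsilon_i\,\eta\Big(\frac{x-q_i}{4\delta}\Big)u_i(x-q_i,t)+\Big(1-\sum_i\eta\Big(\frac{x-q_i}\delta\Big)\Big)\psi_{\rm out},
\]
\[
F_X=F^{\rm out}+\sum_i\epsilon_iF^i(x-q_i,t),\qquad\mathcal D_X=\sum_i\epsilon_i\mathcal D^i(x-q_i,t),
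\]
where $\mathcal D^i$ is given by \eqref{identity} and is zero in Case I.

We estimate $\mathcal E[u_X]+F_X-\mathcal D_X$. In $B(q_i,\delta)$ it equals $\epsilon_i(F^i)'(x-q_i,t)$, which is controlled by Lemma \ref{small}. Outside these balls it is $O(1)$. Indeed, there the inner corrections vanish, all functions involved are bounded, and each cut-off equals one on the support of its source. The cut-offs have zero normal derivative, and their gradients are supported at distance at least $\delta$ from that source. There the gradients of $u_i$ and $\psi_{\rm out}$ are bounded by local estimates. Outside the balls $B(q_i,\delta)$ the weights defining $\mathcal X$ are $\gtrsim\tau^{-1/4}$. We can therefore fix $\tau_0\in(0,T)$ so that $|\mathcal E[u_X]+F_X-\mathcal D_X|$ is everywhere at most half of these weights.

The map $X\mapsto v_X=u_X(\cdot,t_0)\in C_0(\Rc)$ is continuous, so its image $\mathcal K$ is compact. Apply Proposition \ref{steer} to $\mathcal K$, and put
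\[
\tilde u_X=u_X+\eta\Big(\frac{4(t-t_0)}{\tau_0}\Big)e^{(t-t_0)\Delta}\big(\hat u_{v_X}(\cdot,t_0)-v_X\big).
\]
The added term changes the error by at most $C(\tau_0)\epsilon$, and only for $\tau\ge\tau_0/2$. For these times the weights have a positive lower bound. Hence, for small $\epsilon$, the source
\[
\tilde F_X=\mathcal E[\tilde u_X]+F_X-\mathcal D_X
\]
is bounded by the weights.

Let $X'\in\mathcal X$ be the point with $F_{X'}=\tilde F_X$ and with parameters $(\beta^i)'$. The solution $\hat u_{v_X}$ depends continuously on its initial value. Together with the continuity proved above, this shows that $X\mapsto X'$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $X$.

At the fixed point, $(\beta^i)'=\beta^i$ gives $\mathcal D_X=0$. Then $\tilde F_X=F_X$ gives $\mathcal E[\tilde u_X]=0$. Since $\tilde u_X=\hat u_{v_X}$ at $t=t_0$, the function $\tilde u_X$ continues the solution with initial value $u_*+\varphi_{v_X}$ to $[t_0,T)$. It is bounded away from the points $(q_i,T)$. It equals $\epsilon_iu_i(x-q_i,t)$ for $|x-q_i|\le\delta$ and $\tau\le\tau_0/2$.

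It remains to read off the asymptotics. By \eqref{beta}, $\beta^i$ is continuous. So the parameters are $C^1$, and they satisfy \eqref{par}. By \eqref{rel}, $\phi=o(\mu/\sqrt\tau)\bar U$. In Cases 3--5, $v=O(\rho^d)$. In Cases I and 6, \eqref{h} gives $B\rho^\gamma\lesssim\rho^{\gamma-4}|\Theta|$, and in Case 6, $W_c\lesssim\ve|\Theta|$. Thus $\psi/\Theta\to0$ as $\rho\to0$. Finally $h=(1+O(\rho^2))(\tau+|\tilde x|^4)$ and $h|\Phi_h|\lesssim\Phi$. So $h$ may be replaced by $\tau+|\tilde x|^4$ in $\Theta$, at the cost of a factor $1+o(1)$. \qed

\subsection{Proof of Theorem \ref{infinite}}
Use the same $\mathcal X$, now a countable product with the product topology. The points are uniformly separated and only finitely many cases occur. So all estimates are uniform in $i$, and only the use of Proposition \ref{steer} has to be changed.

We have $v_X=\sum_iv_i(\cdot-q_i)$, where the summands have disjoint supports. Each $v_i$ depends continuously on $(F^i,\beta^i)$. All $v_i$ lie in one compact set $\mathcal K$ of continuous functions supported in $|x|\le8\delta$.

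Take $u_*=0$ and any ball $\mathcal O$ in the proof of Proposition \ref{steer}. For $v\in\mathcal K$ the function $z_v$ has uniform Gaussian decay. So $v\mapsto(g_v-z_v)|_\Sigma$ is continuous into $Y_n$. By Lemma \ref{runge} we obtain \eqref{close} with $\epsilon'\langle\tilde x\rangle^{-n}$ on the right.

Put $\varphi_X=\sum_i\varphi_{v_i}(\cdot-q_i)$, which is smooth and bounded. Since the supports are disjoint, $z_{v_X}=\sum_iz_{v_i}(\cdot-q_i)$. Also $\sum_i\langle\tilde x-\tilde q_i\rangle^{-n}\lesssim1$. Hence \eqref{close} holds for $v_X$ and $\varphi_X$ with the bound $C\epsilon'$, and the Gronwall argument is unchanged.

The resulting solutions on $[0,t_0]$ are uniformly bounded. By local compactness and uniqueness, they depend continuously on $X$ for locally uniform convergence. The rest of Section \ref{global} applies without change. \qed

\appendix
\section{Proof of Proposition \ref{seven}}

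Suppose that $u$ is such a solution. Put $\bar U=U_{\mu,\xi}$, $v=u-\bar U$, $a=\mu/\sqrt\tau\to0$ and
\[
\zeta=\mu^{-\frac{n+2}2}Z_n\Big(\frac{x-\xi}\mu\Big)\eta\Big(\frac{x-\xi}{\sqrt\tau}\Big).
\]
Then $\partial_\nu\zeta=f'(\bar U)\zeta$ and $|\zeta|+\tau|\zeta_t|+\tau|\Delta\zeta|\lesssim\mu^{-2}\bar U$. All integrals below are over $|x-\xi|\le2\sqrt\tau$. Green's identity gives
\[
\frac d{dt}\int v\zeta=-\int\bar U_t\zeta+\int v(\zeta_t+\Delta\zeta)+\int_\partial\big(f(u)-f(\bar U)-f'(\bar U)v\big)\zeta .
\]
By parity, the first term on the right is $(\dot\mu/\mu)\int_{\Rp} Z_n^2+o(1/\tau)$. Next,
\[
\int\mu^{-2}\bar U|v|\lesssim o(a)+a^{\frac{n-6}2}=o(1).
\]
So $\int v\zeta=o(1)$, and the second term is $o(1/\tau)$. Since $p<2$,
\[
|f(u)-f(\bar U)-f'(\bar U)v|\lesssim\min\big(\bar U^{p-2}v^2,|v|^p\big)\lesssim o(a^2)\bar U^p+\tau^{-m-\frac12}.
\]
The third term is therefore at most $o(a^2)\mu^{-2}+C\tau^{-1}a^{(n-6)/2}=o(1/\tau)$. Integrating in time gives $\ln\mu=o(|\ln\tau|)$. This contradicts $\mu=o(\sqrt\tau)$. \qed

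\end{document}
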